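\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\kp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{\textsf{Quantum field theory on the Moyal--Minkowski space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\phi^{\star4}$ model with harmonic term is renormalisable to all orders on four-dimensional non-commutative Minkowski space, for every non-zero deformation matrix which is not light-like. The counterterms are the Euclidean ones, and the cutoff is removed uniformly in the Wick angle. When time commutes, the renormalised theory is unitary and causal, and it satisfies the Wightman axioms of the commutative plane as a formal power series. When the deformation is degenerate and time does not commute, an imaginary counterterm is unavoidable.
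\end{abstract}

\section{Motivations}

Grosse and Wulkenhaar \cite{GW} showed that a harmonic potential cures the uv/ir mixing \cite{MRS} of the Euclidean $\phi^{\star4}_4$ model, and other proofs followed \cite{RVW,GMRV}. Grosse and Vignes-Tourneret \cite{GV} treated the Euclidean space in which two coordinates commute. There one more term, of the form $(\Tr\phi)^2$, is needed. They proposed their model as a route to Minkowski space with a commuting time and left renormalisability in that signature open. We settle this question, as well as the corresponding one for a time which does not commute.

Let us state the setting. A real skew-symmetric matrix $\Theta$ defines the product
\begin{equation}
(f\star g)(x)=\int\frac{d^4k\,d^4x'}{(2\pi)^4}\,e^{ik\cdot x'}f(x+\tfrac12\Theta k)\,g(x+x').
\end{equation}
A non-zero $\Theta$ is \emph{light-like} if $\det\Theta=\Theta^{\mu\nu}\Theta_{\mu\nu}=0$. Any other non-zero $\Theta$ has a Lorentz frame in which its only independent entries are
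\begin{equation}\label{eq:normal}
\Theta^{01}=\theta_1\ge0,\qquad\Theta^{23}=\theta_2\ge0,\qquad(\theta_1,\theta_2)\neq(0,0).
\end{equation}
Time commutes if $\theta_1=0$.

For $\theta_1=0$, Grosse and Wohlgenannt \cite{GWo} renormalised the Minkowskian model at one loop at the self-dual point. They also observed that the action of \cite{GV} needs a sixth parameter, which is the separate wave-function renormalisation of the two planes. An algebraic Wick rotation was obtained in \cite{GLLV}, assuming a given Euclidean theory with a time-zero condition. For $\theta_1>0$ the potential is an inverted oscillator. Zahn \cite{Zahn} found divergences of a new type in this case, using generalised eigenfunctions and the retarded propagator. Fischer and Szabo \cite{FS} defined the Feynman propagator by a complex rotation which might avoid them, but left open both renormalisation and the very singular Minkowski limit. We use their prescription. We know of no earlier result to all orders for any of these Minkowskian models.

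The proof represents each amplitude by a Weyl symbol with one variable per corner of a broken face. In this representation the flow equation of Polchinski \cite{Pol,KKS} is as easy to estimate as in the commutative theory, and the bounds deteriorate only polynomially near Lorentzian signature. The Wick angle is generated by a linear map which preserves $\Theta$. One can therefore integrate in this angle and remove the polynomial loss.

Flow equations were applied to Euclidean Moyal space in \cite{GW} and to ordinary Minkowski space in \cite{KKSc}. Complex metrics as a regularisation go back to \cite{Zim}; see also \cite{Iva}. Our treatment of unitarity and of the adiabatic limit adapts arguments of Bogoliubov--Shirkov \cite{BS}, Epstein--Glaser \cite{EG} and Brunetti--Fredenhagen \cite{BF}.

Section \ref{sec:def} defines the model and states the results. Section \ref{sec:pc} gives the power counting, and section \ref{sec:ren} the renormalisation and the Wick rotation. Section \ref{sec:time} treats a commuting time.

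\section{Definition of the model}\label{sec:def}

\subsection{Main results}

We call $(x^0,x^1)$ the first plane and $(x^2,x^3)$ the second. Let $r\in\{1,2\}$ be the number of non-commutative planes and $d=4-2r$. A point is written $(x,y)\in\R^d\times\R^{2r}$, with $y$ its non-commutative part. Fix $\Omega>0$ and $m>0$. Put $\varpi_j=\Omega/\theta_j$ if $\theta_j>0$, and $\varpi_j=0$ otherwise. For complex $z,\zeta$ let
\begin{align}
P={}&z^{-1}\big(-\partial_0^2+\varpi_1^2(x^1)^2\big)+z\big(-\partial_1^2+\varpi_1^2(x^0)^2\big)\nonumber\\
&+\zeta\big(-\partial_2^2-\partial_3^2+\varpi_2^2((x^2)^2+(x^3)^2)+m^2\big),\\
S={}&\frac12\int\phi P\phi+\zeta\,\frac\lambda4\int\phi^{\star4}
+\zeta_\kappa\frac{\kappa^2}{\theta^2}\int d^2x\Big(\int d^2y\,\phi(x,y)\Big)^2.\label{eq:action}
\end{align}
The last term is present only if $r=1$. In it $\theta$ is the non-zero $\theta_j$, and $\zeta_\kappa$ is the area element of the commutative plane: $\zeta_\kappa=\zeta$ if $\theta_1=0$, and $\zeta_\kappa=1$ if $\theta_2=0$.

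The weight is $e^{-S}$. The point $z=\zeta=1$ is the Euclidean theory. The point $z=\zeta=i$ is the Minkowskian one, with action $iS$. The diagonal $z=\zeta$ is the usual Wick rotation, and for $\theta_1>0$ it is the family of \cite{FS}.

The action has six terms $\cO_1,\dots,\cO_6$: the Laplacian of each plane, the potential of each non-commutative plane, the mass term, the quartic term and, if $r=1$, the last term. Each $\cO_i$ includes the factors $z^{\pm1},\zeta,\zeta_\kappa$ displayed above, but no coupling constant. We use the Pauli--Villars propagator
\begin{equation}\label{eq:PV}
C_\Lambda=\sum_{j=0}^{13}(-1)^j\binom{13}{j}(P+j\zeta\Lambda^2)^{-1},\qquad\Lambda\ge1.
\end{equation}
The \emph{order} of a term is its total degree in $\lambda$ and $\kappa^2$.

\begin{thm}\label{thm:main}
Let $\Theta$ be as in \eqref{eq:normal}. There are formal power series $a_1(\Lambda),\dots,a_6(\Lambda)$ in $\lambda,\kappa^2$, real, without constant term and independent of $z,\zeta$, such that the normalised $N$-point functions $\cG_N^\Lambda$ of $S+\sum_ia_i\cO_i$ have the following properties at every order. Write $z=e^{i\varphi}$, $\zeta=e^{i\varphi'}$.
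\begin{enumerate}
\item They are tempered distributions for $0\le\varphi<\pi/2$, $0\le\varphi'\le\pi/2$, and they extend weakly continuously to the closed square $[0,\pi/2]^2$.
\item They have a limit $\cG_N$ as $\Lambda\to\infty$. For each $\nu\in(0,1)$ there is a Schwartz norm such that, on the whole closed square,
\[
|\la\cG^\Lambda_N-\cG_N,f\ra|\le\Lambda^{-2\nu}\|f\|.
\]
\item At $z=\zeta=i$, $\cG_N$ is invariant under boosts of the first plane, rotations of the second, and translations of $x$.
\end{enumerate}
The quartic counterterm starts at second order, so the limit is interacting.
\end{thm}

The corner $z=\zeta=1$ is the theorem of \cite{GV} if $r=1$, and that of \cite{GW} if $r=2$. At the opposite corner the bare action is real, except when $\theta_2=0$. Proposition \ref{prop:imag} shows that this exception cannot be removed.

If $\theta_1=0$, the free field is a tower of Klein--Gordon fields on the commutative plane, with lowest mass $\mu=(m^2+2\varpi_2)^{1/2}$. Let $\Psi_0$ be its Fock vacuum. Causal notions always refer to the variable $x$. We multiply both couplings by a real function $\rho\in\cS(\R^2)$, add a real source $J\in\cS(\R^4)$, and write $F=(\rho,J)$.

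\begin{thm}\label{thm:time}
Let $\theta_1=0$ and $z=\zeta=i$.
\begin{enumerate}
\item The renormalised Feynman rules define a formal power series $\bS(F)$ of operators on a dense invariant domain of Fock space. It is unitary, covariant under the Poincar\'e group of the commutative plane, and causal:
\begin{equation}\label{eq:causal}
\bS(F_1+F_2+F_3)=\bS(F_1+F_2)\,\bS(F_2)^{-1}\,\bS(F_2+F_3)
\end{equation}
if $F_1,F_3$ have compact support in $x$ and that of $F_1$ does not meet the causal past of that of $F_3$.
\item Let $\phi_\rho(f)=-i\partial_\varepsilon\,\bS(\rho,0)^{-1}\bS(\rho,\varepsilon f)|_{\varepsilon=0}$ and $\rho_\delta(x)=\rho(\delta x)$, with $\rho(0)=1$. At every order,
\[
\cW(f_1\otimes\dots\otimes f_n)=\lim_{\delta\to0}\la\Psi_0,\phi_{\rho_\delta}(f_1)\cdots\phi_{\rho_\delta}(f_n)\Psi_0\ra
\]
exists and does not depend on $\rho$. These tempered distributions are Poincar\'e invariant, Hermitian and local. They also satisfy:
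\begin{itemize}
\item \emph{spectrum condition with a unique vacuum}: if $f'_b$ is the translate of $f'$ by $b\in\R^2$, then $b\mapsto\cW(f\otimes f'_b)-\cW(f)\cW(f')$ has spectrum in $\{p^0\ge((p^1)^2+\mu^2)^{1/2}\}$;
\item \emph{positivity}: for real $\lambda,\kappa^2$ and every finite sum $f$ of tensor products of compactly supported test functions, $\cW(f^*\otimes f)$ is zero or its lowest non-vanishing order is positive.
\end{itemize}
\item The function $\cG_n$ of theorem \ref{thm:main} equals $\cW$ on $x_1^0>\dots>x_n^0$.
\end{enumerate}
\end{thm}

\subsection{Feynman graphs and topology}

A quartic vertex has four legs forming one cycle. A $\kappa$-insertion is a vertex with two legs, each forming a cycle by itself. A graph $G$ consists of $v$ labelled vertices and a set $E(G)$ of disjoint pairs of legs, the edges. The $N$ unpaired legs are external, and $N$ is even. We write $G-e$ for the graph in which the pair $e$ is undone. We put $L_e=0$ if $e$ is a bridge and $L_e=1$ otherwise.

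The external legs carry a permutation $\pi$, obtained by adding the edges one at a time. To add $e=\{i,j\}$, form $(ij)\circ\pi$ and erase $i,j$ from its cycles. The $f_e\le2$ cycles which disappear are the faces closed by $e$. The $b$ cycles of $\pi$ are the broken faces. The genus $g$ increases by one exactly when $e$ joins two different cycles of one connected component.

\begin{lemma}\label{lem:omega}
For connected $G$ put
\begin{equation}
\omega(G)=N-4+2r(2g+b-1),
\end{equation}
and extend $\omega$ additively over components. Every vertex has $\omega=0$, and
\begin{equation}\label{eq:omegarec}
\omega(G)=\omega(G-e)+2-dL_e-2rf_e .
\end{equation}
\end{lemma}
\begin{proof}
A transposition splits one cycle or merges two. So $b(G)+f_e=b(G-e)+1$ if $i,j$ lie in the same cycle, and $b(G)+f_e=b(G-e)-1$ otherwise. Hence $2g+b$ changes by $1-f_e$ if $L_e=1$, and by $-1-f_e$ if $L_e=0$. Insert this and $d=4-2r$ in the definition.
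\end{proof}

The connected graphs with $N>0$ and $\omega\le0$ thus have $g=0$, and $(N,b)$ is $(4,1)$, $(2,1)$ or, if $r=1$, $(2,2)$.

\subsection{Symbol representation}

Choose the unit of length so that the product of the non-zero $2\pi\theta_j$ is $1$. Weyl quantisation then turns $\star$ into the operator product and $\int dy$ into the trace.

The \emph{corner} $i$ is the piece of broken face which starts at the external leg $i$ and ends at $\pi(i)$. We give it a variable $u_i\in\R^{2r}$. For $A(u)=\prod_iA_i(u_i)$ put
\[
\Tr_\pi(A;\phi_1,\dots,\phi_N)=\prod_{\text{cycles }(i_1\dots i_n)}\int dy\;\phi_{i_1}\star A_{i_1}\star\dots\star\phi_{i_n}\star A_{i_n}.
\]
This is the trace of $A$ against an operator with Schwartz kernel. It is therefore the integral of $A$ against a Schwartz function which depends continuously on $\phi_1\otimes\dots\otimes\phi_N$. This defines $\Tr_\pi$ for every polynomially bounded $A$.

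A \emph{symbol} for a connected graph is a smooth function $A(Q,u,s)$. Here $Q_j\in\R^d$ is the momentum at the vertex $j$, with $\sum Q_j=0$. The auxiliary variable $s$ has one component $s_j\in[-1,1]$ for each non-commutative plane, and its physical value is $s_j=1$. With $j(i)$ the vertex of the leg $i$, the symbol defines
\begin{equation}\label{eq:pairing}
\la A;\rho;\phi\ra=\int\prod_{j=1}^vd^dx_j\,\rho_j(x_j)\int\frac{dQ\;e^{i\sum Q_jx_j}}{(2\pi)^{d(v-1)}}
\Tr_\pi\big(A(Q,\cdot,1);(\phi_i(x_{j(i)},\cdot))_{i\le N}\big).
\end{equation}
For $N>0$ and Schwartz fields one may take $\rho_j=1$.

Let $\mathsf h_1$ and $\zeta\mathsf h_2$ be the classical symbols of the parts of $P-\zeta m^2$ in the two planes. Put $\alpha_1=\alpha$, $\alpha_2=\zeta\alpha$ and
\begin{equation}\label{eq:mehler}
K_\alpha=e^{-\alpha\zeta m^2}\prod_{j=1}^2\frac{e^{-T_j\mathsf h_j}}{\cosh^2(s_j\varpi_j\alpha_j)},\qquad
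T_j=\frac{\tanh(s_j\varpi_j\alpha_j)}{s_j\varpi_j},
\end{equation}
with $T_j=\alpha_j$ if $s_j\varpi_j=0$. At $s=1$ this is Mehler's formula for the Weyl symbol of $e^{-\alpha P}$, continued analytically in $z,\zeta,\alpha$. Let $p$ and $\kp$ be the momenta conjugate to $x$ and $y$. We regard $K_\alpha$ as a function of $p$, $s$ and
\[
w=y-\tfrac12\Theta\kp,\qquad w'=y+\tfrac12\Theta\kp .
\]

The map $\phi\mapsto k\star\phi\star k'$ has Weyl symbol $k(w)k'(w')$. Used as a propagator between two legs $i,j$, it replaces the matrix elements $(\phi_i)_{\mathsf{ab}}(\phi_j)_{\mathsf{cd}}$ by $k_{\mathsf{ad}}k'_{\mathsf{cb}}$. So joining the legs of $e=\{i,j\}$ by $e^{-\alpha P}$ acts on symbols by the following map $\Gamma_e^\alpha$.
\begin{enumerate}
\item Multiply by $K_\alpha(p,w,w',s)$ and shift the momenta at the two ends of $e$ by $\mp p$. If $L_e=1$, integrate with $d^dp/(2\pi)^d$. If $L_e=0$, $p$ is fixed by momentum conservation.
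\item Chain the corner ending at $i$, then $w$, then the corner starting at $j$. Chain the corner ending at $j$, then $w'$, then the corner starting at $i$. Merge consecutive variables in each chain by
\begin{equation}\label{eq:merge}
A(u',u'')\ \longmapsto\ \int\frac{dk\,dy}{(2\pi)^{2r}}\,e^{ik\cdot y}A(u+\tfrac12\Theta_sk,\,u+y),
\end{equation}
where $\Theta_s$ has entries $s_j\theta_j$.
\item Integrate over the variable left by each of the $f_e$ closed chains.
\end{enumerate}
For products of Schwartz functions this is the matrix rule just stated. It extends to polynomially bounded symbols by density and lemma \ref{lem:edge} below. Maps for different edges commute for every $s$, by associativity and cyclicity of the trace.

\subsection{Amplitudes}

Let $\varphi=\arg z$, $\varphi'=\arg\zeta$ and
\[
\cU=\{\tfrac12<|z|,|\zeta|<2,\quad|\varphi|<\tfrac\pi2,\quad|\varphi|+|\varphi'|<\pi\}.
\]
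An angle $\psi$ is \emph{admissible} if $|\psi|+|\varphi|<\pi/2$ and $|\psi+\varphi'|<\pi/2$. On $\cU$ these angles form a non-empty interval. Put
\[
c=\min\{\cos(|\psi|+|\varphi|),\ \cos(\psi+\varphi')\}.
\]
On the square of theorem \ref{thm:main}, the choice $\psi=\varphi/2-\pi/4$ gives
\begin{equation}\label{eq:c}
c\ge\tfrac12\cos\varphi.
\end{equation}
Schwinger parameters run over an admissible ray $\alpha=te^{i\psi}$, $t>0$. Formula \eqref{eq:PV} means
\[
C_\Lambda=\int d\alpha\,\chi_\Lambda(\alpha)e^{-\alpha P},\qquad\chi_\Lambda(\alpha)=(1-e^{-\zeta\Lambda^2\alpha})^{13}.
\]

To each connected graph $\gamma$ we shall attach a polynomial symbol $V_\gamma$. For a single vertex without edges it is $-\zeta\lambda/4$ or $-\zeta_\kappa\kappa^2/\theta^2$. The other $V_\gamma$ are the counterterms. For connected $G$ and $0<t\le\infty$ define
\begin{equation}\label{eq:R}
R_G^t=\sum_{E'\subset E(G)}\Big(\prod_{e\notin E'}\int_{|\alpha_e|\le t}d\alpha_e\,\chi_\Lambda(\alpha_e)\Gamma_e^{\alpha_e}\Big)\prod_\gamma V_\gamma,
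\end{equation}
where $\gamma$ runs over the components of the spanning subgraph with edge set $E'$. For disconnected graphs take the product over components.

Let $\Delta_\Lambda=\la\delta/\delta\phi,C_\Lambda\,\delta/\delta\phi\ra$. Summing over Wick pairings gives
\begin{equation}\label{eq:exp}
\mathcal V=\sum_{G}\frac{\la V_G;\rho;\phi\ra}{v(G)!},\qquad
e^{\Delta_\Lambda/2}e^{\mathcal V}=\exp\sum_{G}\frac{\la R^\infty_G;\rho;\phi\ra}{v(G)!},
\end{equation}
where both sums run over connected graphs. So $\mathcal V$ is minus the bare interaction, and the $R_G^\infty$ are its connected amputated amplitudes. For constant $\rho$ the vacuum graphs are dropped.

\section{Power counting}\label{sec:pc}

Write $h=\min(t,1)$ and $\la X\ra=1+|X|$. For a multi-index $\beta$ in $(Q,u,s)$, let $[\beta]$ be its length with the $s$-components counted twice. We call it the \emph{weight}. Define
\begin{equation}
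\|A\|_{h,k,l}=\max_{|\beta|\le l}\ \sup\ h^{-[\beta]/2}\la\sqrt h\,(Q,u)\ra^{-k}|\partial^\beta A|.
\end{equation}
This norm is non-increasing in $h$. The notation $X\lesssim Y$ means $X\le Cc^{-C}Y$, where $C$ does not depend on $\Lambda,t,z,\zeta,\psi$. It may depend on the graph, on the parameters of the model and on the indices and exponents in the statement.

\subsection{The propagator}

\begin{lemma}\label{lem:prop}
For all $\beta$ and $k$,
\[
|\partial^\beta K_\alpha(p,w,w',s)|\lesssim e^{-cm^2t/4}\,h^{[\beta]/2}\la\sqrt h\,(p,w,w')\ra^{-k}.
\]
\end{lemma}
\begin{proof}
As $K_\alpha$ is even in $s_j$, take $s_j\ge0$. Let $\re\sigma\ge c|\sigma|$ and $q=e^{-2\sigma}$. If $|\sigma|\le1/4$, then $|1-q|\le1/2$. Otherwise $|q|\le1-c/4$. In both cases $|1+q|\ge c/4$, so $|\tanh\sigma|\le8/c$. The derivatives of $\cosh^{-2}\sigma$ are polynomials in $\tanh\sigma$, and $\tanh\sigma/\sigma=\int_0^1\cosh^{-2}(\varepsilon\sigma)d\varepsilon$. So these two functions and their derivatives are $\lesssim1$. Moreover
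\[
\re\tanh\sigma=\frac{1-|q|^2}{|1+q|^2}\ge\frac c8\min(|\sigma|,1),\qquad|\arg\tanh\sigma|\le|\arg\sigma|.
\]
The last inequality follows from $|\sin2b|/\sinh2a\le|b|/a$ for $\sigma=a+ib$.

Hence $|T_j|\ge ch/C$. The numbers $T_1z$, $T_1/z$ and $T_2$ have arguments of cosine at least $c$, so their real parts are at least $c^2h/C$. Since $\Omega>0$, the form $\mathsf h_1|_{z=1}+\mathsf h_2$ is positive definite in $(p,w,w')$. Therefore
\[
\re(T_1\mathsf h_1+T_2\mathsf h_2)\ge c^2h\,|(p,w,w')|^2/C.
\]
In the variables $\sqrt h(p,w,w')$ and $hs$, differentiation produces polynomials in $\sqrt h(p,w,w')$ with coefficients $\lesssim(1+t)^C$. The Gaussian absorbs the polynomials, and $|e^{-\alpha\zeta m^2}|\le e^{-cm^2t/2}$ absorbs the powers of $1+t$.
\end{proof}

\subsection{One edge}

\begin{lemma}\label{lem:edge}
For all $k\ge0$ and $l$ there is $l'$ such that
\[
\|\Gamma_e^\alpha A\|_{h,k,l}\lesssim e^{-cm^2t/4}\,h^{-dL_e/2-rf_e}\,\|A\|_{h,k,l'} .
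\]
If $e$ is a bridge and $A=A_1A_2$, the last norm is $\|A_1\|_{h,k_1,l'}\|A_2\|_{h,k_2,l'}$ with $k=k_1+k_2$.
\end{lemma}
\begin{proof}
Use the variables $\sqrt h(Q,u,p,w,w')$ and $hs$. Formula \eqref{eq:merge} keeps its form. A loop integral gives the factor $h^{-d/2}$ and a closed face the factor $h^{-r}$. It remains to prove the bound with $h=1$.

By lemma \ref{lem:prop} and the inequality $\la X+Y\ra\le\la X\ra\la Y\ra$, the product formed in step 1 and its derivatives are bounded by the claimed constant times
\[
\varrho=\la(Q,u)\ra^k\la(p,w,w')\ra^{-k-9}.
\]
For a bridge, $p$ is a linear function of $Q$ and is omitted from $\varrho$.

In \eqref{eq:merge}, integrate by parts $n$ times with each of $(1+|y|^2)^{-1}(1-\Delta_k)$ and $(1+|k|^2)^{-1}(1-\Delta_y)$. Shifting the arguments of $\varrho$ costs a fixed power of $\la k\ra\la y\ra$, and an $s$-derivative costs one power of $\la k\ra$. For large $n$ the integral converges absolutely, uniformly in $s$. So the merged symbol and its derivatives are bounded by a constant times the restriction of $\varrho$ to $u'=u''$, at the cost of finitely many derivatives.

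After all merges, $\varrho$ is restricted to the subspace where the variables of each chain are equal. Every closed chain contains $w$ or $w'$. The variables to be integrated are thus among $p,w,w'$, and there are at most $d+4r\le8$ of them. In these variables the restricted $\varrho$ decays with power $9$, and the bound follows.
\end{proof}

\subsection{The flow equation}

\begin{lemma}\label{lem:flow}
Suppose that every $V_\gamma$ is a polynomial with coefficients holomorphic on $\cU$, of weight at most $2$ if $\gamma$ has external legs. For some $k$ and all $l$, the integrals \eqref{eq:R} converge absolutely in $\|\cdot\|_{1,k,l}$. The amplitude $R_G^\infty$ is independent of $\psi$ and holomorphic on $\cU$. Moreover
\begin{equation}\label{eq:flow}
R_G^t=V_G+\int_0^tB_G^{t'}dt',\qquad B_G^t=e^{i\psi}\chi_\Lambda(\alpha)\sum_{e\in E(G)}\Gamma_e^\alpha R_{G-e}^t .
\end{equation}
\end{lemma}
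\begin{proof}
Add the edges in increasing order of $t_e=|\alpha_e|$, using lemma \ref{lem:edge} and the monotonicity of the norms. An edge costs at most $h_e^{-4}e^{-cm^2t_e/4}$. It also brings in at most two new polynomials $V_\gamma$, each of norm $O(h_e^{-1})$. As $|\chi_\Lambda(\alpha_e)|\le C_\Lambda h_e^{13}$, the integrals converge.

These bounds are locally uniform on $\cU$ and in the directions of the individual $\alpha_e$. This gives holomorphy, and Cauchy's theorem in each $\alpha_e$ gives independence of $\psi$. Splitting \eqref{eq:R} according to the edge with the largest $t_e$ gives \eqref{eq:flow}.
\end{proof}

\section{Renormalisation}\label{sec:ren}

\subsection{The counterterms}

Let $\tau_G$ be the Taylor polynomial at $(Q,u,s)=0$ of weight at most $-\omega(G)$. It is zero if $\omega(G)>0$. At $z=\zeta=1$ we define $V_G$, by induction on the number $|E(G)|\ge1$ of edges, as
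\[
V_G=-\tau_G\int_0^\infty B_G^t\,dt.
\]
For other values we put
\begin{equation}\label{eq:scaling}
V_G^{z,\zeta}=\zeta^{n_G}\,V_G^{1,1}\circ\Sigma,
\end{equation}
where $\Sigma$ acts only on the variables of the first plane:
\begin{align*}
\theta_1=0:&\quad(Q_{j,0},Q_{j,1})\mapsto\big(Q_{j,0}/\sqrt{z\zeta},\ Q_{j,1}\sqrt{z/\zeta}\big),&&n_G=1;\\
\theta_1>0:&\quad(u_i^0,u_i^1,s_1)\mapsto\big(u_i^0\sqrt{z/\zeta},\ u_i^1/\sqrt{z\zeta},\ s_1/\zeta\big),&&n_G=2-2g-b.
\end{align*}
The two kinds of vertices satisfy \eqref{eq:scaling} too.

\begin{lemma}\label{lem:norm}
If $G$ has at least one edge, then $\tau_GR_G^\infty=0$ on all of $\cU$.
\end{lemma}
\begin{proof}
Let $z,\zeta$ be positive and $|s_1|\le1/2$. By \eqref{eq:mehler}, $K^{z,\zeta}_{\alpha/\zeta}=K^{1,1}_\alpha\circ\Sigma$, and $\Sigma$ intertwines the merges \eqref{eq:merge}. Change variables in \eqref{eq:R}. Each edge gives a factor $\zeta^{-1}$. If $\theta_1=0$ each loop gives a factor $\zeta$, and if $\theta_1>0$ each closed face does. In the first case the exponents add up to $1$. In the second they add up to $2-2g-b$, by the count in the proof of lemma \ref{lem:omega}.

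So $R_G^\infty$ obeys \eqref{eq:scaling}, and $\tau_GR_G^\infty=0$ for positive $z,\zeta$. The Taylor coefficients are holomorphic on the connected set $\cU$, so they vanish on it.
\end{proof}

At $z=\zeta=1$ the vertices, the maps $\Gamma_e^\alpha$ and $\tau_G$ respect the following symmetries:
\begin{itemize}
\item rotations of either plane;
\item a reflection of either plane, combined with $s_j\mapsto-s_j$ if that plane is non-commutative;
\item complex conjugation combined with $s\mapsto-s$.
\end{itemize}
By induction, so does $V_G$. In particular, for all $(z,\zeta)$, all our symbols are even in $(Q,u)$.

If $N>0$, then $V_G$ has weight at most $2$. A term containing $s_j$ would be a multiple of $s_j$ alone, which the reflection excludes. If $N=0$, the reflections make $V_G$ even in each $s_j$. In both cases $V_G^{1,1}$ is real and invariant under $O(2)\times O(2)$.

\subsection{The four-point function}

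The only case is $g=0$, $b=1$, $\omega=0$. Then $V_G$ is $\zeta$ times a real constant. For $\rho=1$ it gives a real multiple of $\zeta\int\phi^{\star4}$. Such a graph with an edge has at least two vertices.

\subsection{The two-point function}

\paragraph{The planar regular case.} Here $\omega=-2$. The polynomial $V_G^{1,1}$ is a real combination of $1$, the products $Q_j\cdot Q_{j'}$ and, in each non-commutative plane, $u_1^2$, $u_2^2$ and $u_1\cdot u_2$. For $\rho=1$ the $Q$-terms give the Laplacian of the commutative plane.

The others give $\int\phi\,\cO\phi$, where $\cO$ has the Weyl symbol obtained by putting $u_{1,2}=y\mp\frac12\Theta\kp$. This symbol is a combination of $1$ and, in each plane, of $y^2$, $\kp^2$ and $y\cdot\Theta\kp$. The last one is an antisymmetric operator and drops out. Rule \eqref{eq:scaling} supplies exactly the factors $z^{\pm1}$ and $\zeta$ which these terms have in $P$.

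\paragraph{The planar irregular case.} Here $r=1$, $b=2$ and $\omega=0$. So $V_G$ is $\zeta^{n_G}=\zeta_\kappa$ times a real constant, and it gives the last term of \eqref{eq:action}.

\medskip
We have shown that, for $\rho=1$, the counterterms in \eqref{eq:exp} add up to $-\sum_ia_i\cO_i$, with real $a_i$ independent of $z$ and $\zeta$.

\subsection{Removal of the cutoff}

\begin{lemma}\label{lem:taylor}
Let $\omega=\omega(G)\le0$ and let $B$ be even in $(Q,u)$. Then
\begin{align*}
\|(1-\tau_G)B\|_{h,k+2-\omega,l}&\le C(h'/h)^{1-\omega/2}\|B\|_{h',k,l+2-\omega}&&\text{if }h'\le h,\\
\|\tau_GB\|_{h,-\omega,l}&\le C(h'/h)^{-\omega/2}\|B\|_{h',k,-\omega}&&\text{if }h'\ge h.
\end{align*}
\end{lemma}
\begin{proof}
Write $X=(Q,u,s)$. A monomial $X^\gamma$ has norm at most $Ch^{-[\gamma]/2}$, and $|\partial^\gamma B(0)|\le h'^{[\gamma]/2}\|B\|$. This gives the second bound.

For the first, a derivative of weight $[\beta]\ge2-\omega$ annihilates $\tau_GB$ and is bounded directly. Otherwise apply Taylor's formula to $\varepsilon\mapsto(\partial^\beta B)(\varepsilon Q,\varepsilon u,\varepsilon^2s)$, with remainder of order $n=2-\omega-[\beta]$. As $\omega$ is even, $B$ has no Taylor term of weight $1-\omega$, so this remainder is $\partial^\beta(1-\tau_G)B$. It is bounded by finitely many terms $C|X^\gamma|\sup|\partial^{\beta+\gamma}B|$ with $|\gamma|\le n\le[\gamma]$, the supremum being over $\varepsilon\in[0,1]$. Each of them is at most
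\[
C(h'/h)^{([\beta]+[\gamma])/2}\,h^{[\beta]/2}\la\sqrt h(Q,u)\ra^{k+n}\|B\|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bound}
For every connected $G$ there is $k$ such that, for all $l$, all $t\in(0,\infty]$ and all $\Lambda'\ge\Lambda\ge1$,
\begin{align}
\|R_G^{t,\Lambda}\|_{h,k,l}&\lesssim h^{\omega(G)/2-\eta}&&(0<\eta<1),\label{eq:b1}\\
\|R_G^{t,\Lambda}-R_G^{t,\Lambda'}\|_{h,k,l}&\lesssim\Lambda^{-2\nu}h^{\omega(G)/2-\eta}&&(0<\nu<\eta<1).\label{eq:b2}
\end{align}
\end{prop}
\begin{proof}
We use induction on the number of edges. A vertex is a constant with $\omega=0$. Let $G$ have an edge and write $\omega=\omega(G)$. Apply \eqref{eq:b1} with $\eta/2$ to the one or two components of $G-e$. Lemma \ref{lem:edge}, \eqref{eq:omegarec} and $|\chi_\Lambda|\le2^{13}$ give, for some $k$ and all $l$,
\begin{equation}\label{eq:bB}
\|B_G^t\|_{h,k,l}\lesssim e^{-cm^2t/4}\,h^{\omega/2-1-\eta}.
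\end{equation}
If $\omega\ge2$, then $V_G=0$. Integrating \eqref{eq:bB} and using the monotonicity of the norms gives \eqref{eq:b1}. If $\omega\le0$, lemma \ref{lem:norm} turns \eqref{eq:flow} into
\begin{equation}\label{eq:split}
R_G^t=\int_0^t(1-\tau_G)B_G^{t'}dt'-\int_t^\infty\tau_GB_G^{t'}dt'.
\end{equation}
Put $h'=\min(t',1)$. By lemma \ref{lem:taylor}, the two terms have norms
\[
\lesssim h^{\omega/2-1}\int_0^th'^{-\eta}e^{-cm^2t'/4}dt'
\qquad\text{and}\qquad
\lesssim h^{\omega/2}\int_t^\infty h'^{-1-\eta}e^{-cm^2t'/4}dt'.
\]
Both are $\lesssim h^{\omega/2-\eta}$, which proves \eqref{eq:b1}.

For \eqref{eq:b2}, note that
\[
|\chi_\Lambda-\chi_{\Lambda'}|\le Ce^{-c\Lambda^2t/2}\lesssim\Lambda^{-2\nu}h^{-\nu}.
\]
The difference of the two $B_G^t$ is a sum of terms, each containing one difference: either of the $\chi$'s or of the amplitudes of one component of $G-e$. In the second case use \eqref{eq:b2} with an exponent strictly between $\nu$ and $\eta$. For the other factors use \eqref{eq:b1} with small exponents. This gives \eqref{eq:bB} for the difference, with an extra factor $\Lambda^{-2\nu}$. Equations \eqref{eq:flow} and \eqref{eq:split} are linear in $B_G$, so the same integrations finish the proof.
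\end{proof}

\subsection{The Wick rotation}

\begin{lemma}\label{lem:wick}
Let $\Phi_\varphi$, $0\le\varphi<\pi/2$, be linear forms on a normed space, and let $\sD$ be a linear map of that space into itself. Suppose that
\[
\partial_\varphi\Phi_\varphi(f)=\Phi_\varphi(\sD f),\qquad|\Phi_\varphi(f)|\le M(\cos\varphi)^{-n}\|f\|.
\]
Then $\Phi_\varphi(f)$ extends continuously to $\varphi=\pi/2$, and
\[
|\Phi_\varphi(f)|\le C_nM\sum_{j\le n+1}\|\sD^jf\|\qquad(0\le\varphi\le\pi/2).
\]
If $\Phi$ depends continuously on a parameter, with $M$ and $n$ fixed, the extension is jointly continuous.
\end{lemma}
\begin{proof}
Taylor's formula reads
\[
\Phi_\varphi(f)=\sum_{j\le n}\frac{\varphi^j}{j!}\Phi_0(\sD^jf)+\int_0^\varphi\frac{(\varphi-\sigma)^n}{n!}\Phi_\sigma(\sD^{n+1}f)\,d\sigma.
\]
Since $\varphi-\sigma\le\pi/2-\sigma\le\frac\pi2\cos\sigma$, the integrand is bounded. Apply dominated convergence.
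\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The Green functions are finite sums of tensor products of propagators and of distributions
\[
\Phi^{z,\zeta}(f)=\la R_G^\infty;1;C_\Lambda^{\otimes N}f\ra.
\]
It suffices to treat these. The propagator is handled in the same way as $\Phi$.

By lemma \ref{lem:prop}, each derivative of the Weyl symbol of $C_\Lambda$ is $\lesssim1$. For $C_\Lambda-C_{\Lambda'}$ it is $\lesssim\Lambda^{-2}$. A Weyl operator whose symbol has bounded derivatives maps $\cS$ continuously to $\cS$, and each seminorm estimate involves finitely many of these bounds \cite[ch.~4]{Zw}. With proposition \ref{prop:bound} at $t=\infty$ and \eqref{eq:c}, we get an integer $n$ and a Schwartz norm such that
\begin{equation}\label{eq:polyloss}
|\Phi_\Lambda(f)|\le(\cos\varphi)^{-n}\|f\|,\qquad
|\Phi_\Lambda(f)-\Phi_{\Lambda'}(f)|\le\Lambda^{-2\nu}(\cos\varphi)^{-n}\|f\|,
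\end{equation}
uniformly in $\varphi'\in[0,\pi/2]$.

For $\varepsilon>0$ let $U_\varepsilon$ be composition with $(x^0,x^1)\mapsto(\varepsilon^{1/2}x^0,\varepsilon^{-1/2}x^1)$. This map preserves $\Theta$ and the area of each plane. It carries $P$ and each $\cO_i$ at $(z,\zeta)$ to their values at $(\varepsilon z,\zeta)$. Hence $\Phi^{\varepsilon z,\zeta}(f)=\Phi^{z,\zeta}(U_\varepsilon^{-1}f)$. As $\Phi$ is holomorphic in $z$, this gives
\begin{equation}\label{eq:ode}
\partial_\varphi\Phi(f)=\Phi(\sD f),\qquad\sD=-\frac i2\sum(x^0\partial_0-x^1\partial_1),
\end{equation}
the sum being over the arguments of $f$. Apply lemma \ref{lem:wick} to $\Phi_\Lambda$ and to $\Phi_\Lambda-\Phi_{\Lambda'}$. This proves parts 1 and 2.

For positive $z,\zeta$, the Green functions are annihilated by $\sum(zx^0\partial_1-z^{-1}x^1\partial_0)$, which is conjugate to a rotation. The identity extends to $\cU$ by holomorphy and to $z=\zeta=i$ by continuity. There the vector field is $i$ times the boost. The other invariances hold on all of $\cU$.
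\end{proof}

The same argument applies to the amputated amplitude \eqref{eq:pairing}, regarded as a distribution in $(x_1,\dots,x_v;y_1,\dots,y_N)$. So this distribution has a value at $z=\zeta=i$, which converges as $\Lambda\to\infty$ in the dual of a fixed Schwartz norm. This includes the case $N=0$.

\begin{prop}\label{prop:imag}
Let $\theta_2=0$, $z=\zeta=i$, and let the bare quartic coupling be $\lambda\neq0$ at first order. No choice of the five quadratic terms which makes the Minkowskian action real gives a convergent two-point function at first order.
\end{prop}
\begin{proof}
The two non-planar tadpoles each have
\[
V_G=\frac\lambda{16\pi}\int_0^\infty\frac{dt}t\,(1-e^{-\Lambda^2t})^{13}e^{-tm^2}=\frac\lambda{16\pi}\log\Lambda^2+O(1).
\]
Since $\zeta_\kappa=1$, they give an unbounded imaginary term in the action $iS$.

Consider another choice, differing from ours by $\sum_ia'_i(\Lambda)\cO_i$. At first order it changes the two-point function by $-\sum_ia'_iC_\Lambda\cO''_iC_\Lambda$, where $\cO_i''$ is the Hessian of $\cO_i$. By lemma \ref{lem:wick} these five distributions converge as $\Lambda\to\infty$. Their limits are linearly independent, because applying $P$ in both variables returns the $\cO''_i$. This last identity holds for $\varphi<\pi/2$ and passes to the limit. So convergence forces the $a'_i$ to be bounded, and the imaginary term cannot be cancelled.
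\end{proof}

\section{Commuting time}\label{sec:time}

We now prove theorem \ref{thm:time}. Let $\theta_1=0$ and $z=\zeta=e^{i\varphi}$. Let $H_a(y)$, $a\in\mathbb N^2$, be the real Hermite functions of frequency $\varpi_2$. The corresponding masses are given by $M_a^2=m^2+2\varpi_2(a_1+a_2+1)$.

\subsection{Unitarity and causality with a cutoff}

The kernel of $C_\Lambda$ is $\sum_aC_a^z(x-x')H_a(y)H_a(y')$, where
\[
C_a^z(x)=\sum_{j=0}^{13}(-1)^j\binom{13}j\int\frac{dk}{4\pi E_j}\,e^{-zE_j|x^0|+ikx^1},\qquad E_j=(k^2+M_a^2+j\Lambda^2)^{1/2}.
\]
The alternating sum is the integral, over a cube of side $\Lambda^2$, of a thirteenth derivative in $M_a^2$. Each derivative gains a factor $\la x^0\ra/E_0$. The sum also annihilates the Taylor coefficients of $|x^0|$ and $|x^0|^3$, which are polynomials in $M_a^2$ of degree at most one. So $C_a^z$ is of class $C^4$, is continuous in $z$ up to $z=i$, and satisfies
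\begin{equation}\label{eq:posbound}
|\partial^\beta C_a^z(x)|\le C(\Lambda)\la x\ra^{13}M_a^{-9}\qquad(|\beta|\le4).
\end{equation}
The same holds for the function $W_a$ obtained by replacing $z|x^0|$ with $ix^0$. We have $\overline{W_a(x)}=W_a(-x)$. Also $C_a^i=W_a$ for $x^0\ge0$, and hence, by Lorentz invariance, outside the closed backward cone.

By section \ref{sec:ren}, at $z=i$ we can write
\[
\mathcal V+i\int J\phi=i\int\cL(x)\,d^2x.
\]
The density $\cL(x)$ is real and covariant, and it depends only on the germ of $F$ at $x$. At each order it is a polynomial in the components $\partial^\beta\phi_a(x)$ with $|\beta|\le2$. Its terms with derivatives of $\rho$ vanish where $\rho$ is constant.

The coefficients of $\cL$ grow at most like $M_a^2$ per leg. Indeed, a $\star$-product of four Hermite functions has bounded trace, $|\int H_a|\le CM_a^2$, and the quadratic operators have matrix elements $O(M_a^2)$. Each edge therefore costs $M_a^4M_a^{-9}$, which is summable. So all Feynman integrals at finite $\Lambda$ converge absolutely in position space and are continuous up to $z=i$. The boundary values of section \ref{sec:ren} are thus the amplitudes of the usual Feynman propagators $C_a^i$.

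Put $\bS_\Lambda(F)=e^{\Delta_\Lambda/2}e^{i\int\cL}$. Let $\circ_\Lambda$ be the Wick product of functionals with contraction $W=\sum_aW_aH_a\otimes H_a$. It is associative, and complex conjugation is an involution for it. The derivatives of $C_a^i$ and $W_a$ at $0$ agree up to order four. As $C_a^i$ is even, they are real. So $\cL'(x)=e^{\Delta_\Lambda/2}\cL(x)$ is real.

Let $\mathsf t(x)=x^0-\gamma(x^1)$, where $\gamma$ has Lipschitz constant less than one. If $\mathsf t(x)>\mathsf t(x')$, then $x-x'$ lies outside the closed backward cone. So Wick's theorem gives
\[
\bS_\Lambda(F)=\sum_ni^n\int_{\mathsf t(x_1)>\dots>\mathsf t(x_n)}\cL'(x_1)\circ_\Lambda\dots\circ_\Lambda\cL'(x_n).
\]
This is the Dyson series of a self-adjoint density, and so it is unitary for $\circ_\Lambda$. It factorises as $\bS^+\circ_\Lambda\bS^-$, where $\bS^\pm$ is unitary and depends only on $F$ in $\{\pm\mathsf t>0\}$.

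Let $F_1,F_3$ be as in \eqref{eq:causal}, and take
\[
\gamma(x^1)=\varepsilon+\max_{x'\in\operatorname{supp}F_3}\big(x'^0-(1-\varepsilon)|x^1-x'^1|\big).
\]
By compactness, for small $\varepsilon$ we have $\mathsf t>0$ on the support of $F_1$ and $\mathsf t<0$ on that of $F_3$. Both sides of \eqref{eq:causal} then equal $\bS^+(F_1+F_2)\circ_\Lambda\bS^-(F_2+F_3)$.

\subsection{The limit in Fock space}

For $\xi=(p,a)\in\R^2\times\mathbb N^2$ put $\la\xi\ra=1+|p|+M_a$. The \emph{kernel} of a homogeneous functional $A$ is the value of its symmetric multilinear form on the functions $e^{ip\cdot x}H_a(y)$. Let $\cA$ consist of the finite sums of kernels for which there is $k$ such that, for all $l$,
\begin{equation}\label{eq:classA}
|A(\xi_1,\dots,\xi_N)|\le C_l\,\la p_1+\dots+p_N\ra^{-l}\prod_i\la\xi_i\ra^k .
\end{equation}
Convergence in $\cA$ means that, for one $k$, the best constants $C_l$ of the differences tend to zero.

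The coefficients of $\bS_\Lambda(F)$ converge in $\cA$. To see this, write
\[
\bS_\Lambda(\rho,J)[\phi]=e^{i\int J\phi-\frac12\int JC_\Lambda J}\,\bS_\Lambda(\rho,0)[\phi+iC_\Lambda J].
\]
The explicit kernel shows that $C_\Lambda J$ converges with all its $x$-derivatives, uniformly in $x$, with values in $\cS(\R^2_y)$. By \eqref{eq:exp}, we only have to test the amputated amplitudes on products of $\rho$'s, of $C_\Lambda J$'s and of plane waves. These amplitudes converge in the dual of a fixed Schwartz norm, which gives \eqref{eq:classA} for $l=0$. They are translation invariant, so each power of the total momentum can be traded for derivatives of $\rho$ and $C_\Lambda J$ without changing $k$. All constants are bounded by Schwartz norms of $\rho$ and $J$.

A term of $A\circ_\Lambda A'$ with $n$ contractions has the kernel
\[
\int A(\xi,\bar\eta)\,A'(\eta,\xi')\prod_{j=1}^nd\varrho_\Lambda(\eta_j).
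\]
Here the bar reverses momenta, and $\varrho_\Lambda$ is the signed sum of the measures $\sum_adk/4\pi E_j$ on the positive mass shells. Let $p_\xi$ and $p_\eta$ be the total momenta of $\xi$ and $\eta$. All the energies in $\eta$ are positive, so
\[
\la\eta_j\ra\le Cp_\eta^0\le C\la p_\xi-p_\eta\ra\la p_\xi\ra.
\]
Use \eqref{eq:classA} for $A$ with $l+n(2k+6)$ in place of $l$. The integrand is then bounded by $\prod_j\la\eta_j\ra^{-6}$ times an expression of the form \eqref{eq:classA} in $(\xi,\xi')$, with a new $k$ independent of $l$.

The function $\la\eta\ra^{-6}$ is integrable on the physical shells. Its integral on the Pauli--Villars shells tends to zero. Hence $\circ_\Lambda$-products of convergent families converge in $\cA$ to the Wick product of the physical free field.

The same estimate shows that normal ordering represents $\cA$, with this product, as a $*$-algebra of operators. Their domain consists of the finite-particle vectors whose wave functions decrease faster than any power of the energy. Unitarity, covariance and \eqref{eq:causal} pass to the limit $\bS$. This proves part 1.

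\subsection{The adiabatic limit}

\paragraph{Existence.} We follow the method of \cite{EG}. By \eqref{eq:causal}, $\phi_\rho(f)$ depends on $\rho$ only in the causal past of the support of $f$. Likewise $\phi'_\rho(f)=\bS(\rho,0)\phi_\rho(f)\bS(\rho,0)^{-1}$ depends on $\rho$ only in its future.

Let $\mathsf r$ and $\mathsf a$ be the terms of order $v$ in the vacuum expectations of products of $n$ fields $\phi_\rho$ and $\phi'_\rho$, respectively. They are tempered distributions in the field points and in $x'=(x'_1,\dots,x'_v)$, and we take them symmetric in $x'$. On the support of $\mathsf r$, each $x'_j$ lies in the past of some field point. On the support of $\mathsf a$, it lies in the future of one.

Suppose that $\hat\rho$ is supported in $|q|<\mu/v$. By translation covariance and the mass gap, $\bS(\rho,0)^{\pm1}\Psi_0$ is a multiple of $\Psi_0$ up to order $v$. By unitarity the factor has modulus one. So the Fourier transforms of $\mathsf r$ and $\mathsf a$ in $x'$ agree on a neighbourhood of $0$. Choose $\vartheta\in\cS(\R^{2v})$ with $\hat\vartheta$ supported in this neighbourhood and equal to $1$ near $0$. Put
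\[
\mathsf w(x')=\mathsf r\big(\vartheta(x'-\cdot)\otimes f\big)=\mathsf a\big(\vartheta(x'-\cdot)\otimes f\big).
\]

Given $x'$, choose $j$ with $|x'_j|$ maximal. If $x'^0_j\ge0$, the distance from $x'_j$ to the backward cone is at least $|x'_j|/\sqrt2$. So on the support of $\mathsf r$, the argument of $\vartheta$ or that of $f$ has size at least $|x'|/C$. If $x'^0_j\le0$, the same holds on the support of $\mathsf a$. Therefore $\mathsf w$ decreases rapidly, with bounds given by Schwartz norms of $f$.

As $\delta\to0$, the product of $1-\hat\vartheta$ and the Fourier transform of $\rho_\delta^{\otimes v}$ tends to zero in $\cS$. Thus $\mathsf r(\rho_\delta^{\otimes v}\otimes f)\to\int\mathsf w$. The limit is tempered and independent of $\rho$. It is unchanged if $\rho_\delta$ is moved by a fixed Poincar\'e transformation, so it is invariant. Hermiticity and locality hold for each $\rho$, by unitarity and \eqref{eq:causal}, and they pass to the limit.

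\paragraph{Spectrum.} Take $\hat\rho$ compactly supported. Let $f''=\int\sigma(b)f'_b\,d^2b$, where $\sigma\in\cS(\R^2)$ has compact spectrum disjoint from the set in theorem \ref{thm:time}. At a given order, the couplings change the total momentum by $O(\delta)$. So for small $\delta$, the product of fields smeared with $f''$ maps $\Psi_0$ to a multiple of $\Psi_0$. Hence
\[
\cW(f\otimes f'')=\cW(f)\cW(f'')=\cW(f)\cW(f')\textstyle\int\sigma,
\]
which is the spectrum condition.

\paragraph{Positivity.} Let a closed double cone $O$ contain the $x$-supports of the test functions in $f$. Take $\rho\in C_c^\infty$ equal to $1$ near $0$. For $\delta\le\delta_0$ we have $\rho_\delta=1$ near $O$. Write $\rho_\delta-\rho_{\delta_0}=\rho_++\rho_-$, with $\rho_+$ supported outside the past of $O$ and $\rho_-$ outside its future. As in \cite{BF}, \eqref{eq:causal} gives, for test functions supported over $O$,
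\[
\phi_{\rho_\delta}=\mathbf U_\delta^{-1}\phi_{\rho_{\delta_0}}\mathbf U_\delta,\qquad
\mathbf U_\delta=\bS(\rho_{\delta_0},0)^{-1}\bS(\rho_{\delta_0}+\rho_-,0).
\]
The series $\mathbf U_\delta$ is unitary and starts with $1$.

Let $A$ be the polynomial in $\phi_{\rho_{\delta_0}}$ defined by $f$. Then $\cW(f^*\otimes f)=\lim\|A\mathbf U_\delta\Psi_0\|^2$, which is zero if $A=0$. Otherwise let $A_k$ be the lowest non-zero order of $A$. For every $\delta$ the series starts with $\|A_k\Psi_0\|^2$, and it remains to see that this is not zero.

By \eqref{eq:causal}, $A_k$ commutes with the free field in an open region spacelike to $O$ and to the support of $\rho_{\delta_0}$. By the Reeh--Schlieder theorem \cite{SW}, polynomials in the free fields of such a region generate a dense subspace from $\Psi_0$. If $A_k\Psi_0=0$, then $A_k$ vanishes on this subspace. Then $A_k^*=0$, and so $A_k=0$, a contradiction. This proves part 2.

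\paragraph{Green functions.} For a connected graph with $N>0$ consider
\[
\la R_G^\infty;\rho_{1,\delta},\dots,\rho_{v,\delta};C_\Lambda^{\otimes N}f\ra-\prod_j\rho_j(0)\,\la R_G^\infty;1;C_\Lambda^{\otimes N}f\ra.
\]
In momentum space the $\rho_{j,\delta}$ shift the momenta by $O(\delta)$. By proposition \ref{prop:bound}, this difference is $\lesssim\delta\|f\|\prod\|\rho_j\|$ for suitable Schwartz norms, uniformly in $\Lambda$. It satisfies \eqref{eq:ode} with $\sD$ acting also on the $\rho_j$, because $\sD$ commutes with $\rho\mapsto\rho_\delta$ and $(\sD\rho)(0)=0$. By lemma \ref{lem:wick} it is $O(\delta)$ at $z=i$, uniformly in $\Lambda$. So the $\cG_n$ are generated by
\[
\lim_{\delta\to0}\frac{\la\Psi_0,\bS(\rho_\delta,J)\Psi_0\ra}{\la\Psi_0,\bS(\rho_\delta,0)\Psi_0\ra}.
\]
Take $\hat\rho$ compactly supported. To a given order and for small $\delta$, the quotient equals $\la\Psi_0,\bS(\rho_\delta,0)^{-1}\bS(\rho_\delta,J)\Psi_0\ra$. By \eqref{eq:causal}, its part multilinear in sources $f_1,\dots,f_n$ with time-ordered supports is
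\[
i^n\la\Psi_0,\phi_{\rho_\delta}(f_1)\cdots\phi_{\rho_\delta}(f_n)\Psi_0\ra.
\]
This proves part 3 and completes the proof of theorem \ref{thm:time}.\qed

\section{Conclusion}

The question raised in \cite{GV} has a positive answer. With a commuting time, the model on degenerate Moyal--Minkowski space is renormalisable to all orders, unitary and causal, and its time-ordered functions are boundary values of the Euclidean ones. Renormalisability holds as well for a non-commuting time, and in particular for the Grosse--Wulkenhaar model on Minkowski space with the prescription of \cite{FS}. In every case the six Euclidean counterterms suffice.

Several things are not proved here. For $\theta_1>0$ we make no claim of unitarity. These Feynman rules are known to violate it without the harmonic term \cite{GM}, and proposition \ref{prop:imag} shows that for $\theta_2=0$ even the bare action cannot be real. Light-like $\Theta$ is excluded: its range is a null plane, and the harmonic term then has no canonical definition. The assumption $\Omega>0$ is used in lemma \ref{lem:prop}, and the bounds are not uniform as $\Omega\to0$. Finally, all our statements concern formal power series, and we have no estimate on their growth with the order.

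\end{document}
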